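# Phase sequence of the BaTiO₃ effective Hamiltonian: a rigorous derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a quartic local-mode Hamiltonian of the kind used for BaTiO₃ passes through cubic, tetragonal, orthorhombic, and rhombohedral phases by three first-order transitions. The proof treats the infinite three-dimensional lattice, in a regime where strain relaxation nearly cancels the on-site anharmonicity. There the sequence occurs when the relaxed quartic coefficients obey $-2\alpha'<\gamma'<0$, and the transition temperatures, latent heats, and polarizations have closed leading-order forms. The structural transitions are established with the full dipolar interaction. Polar long-range order and the exact symmetry of each phase are established for couplings of any finite range, without shear coupling. The parameters of BaTiO₃ satisfy the criterion but lie outside the regime of the proof.

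---

Few solids obtain as rich a phase diagram from as simple a structure as BaTiO₃. On cooling, the cubic (C) crystal acquires one, two, and then three components of polarization, becoming tetragonal (T), orthorhombic (O), and rhombohedral (R). Zhong, Vanderbilt, and Rabe (ZVR) reproduced this sequence by Monte Carlo simulation of a first-principles Hamiltonian containing only soft modes and strain [1,2]. This success is not obvious from the Hamiltonian. It is only quartic, whereas Landau theory needs sixth-order terms to produce either the O phase or a first-order Curie transition [3].

Íñiguez *et al.* showed numerically that fluctuations generate the missing terms [4]. Later work refined the parameters [5] and introduced machine-learned potentials [6,7], but the evidence still comes from finite cells, and recent Curie temperatures still drift with size at $12^3$ cells [7]. Analytical accounts postulate eight off-center sites and treat them in mean-field approximation [8,9]. It has long been argued that elastic coupling can make a transition discontinuous [10], and there are proofs of entropy-driven transitions between narrow and wide wells [11], an idea we use below. We know of no proof that a Hamiltonian of the ZVR form has the four-phase sequence.

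In this paper, we give such a proof for an open set of on-site parameters. We (i) bound the free energy uniformly in the system size, (ii) deduce the sequence and the order of the transitions, and (iii) construct the polar phases by a convergent expansion. We then examine the order-disorder character of the phases and the roles of homogeneous and local strain.

The Hamiltonian, on a periodic lattice of $N=L^3$ cells, is [2]

$$
H=\sum_i\Big[\kappa|\mathbf u_i|^2+\alpha|\mathbf u_i|^4+\gamma\sum_{a<b}u_{ia}^2u_{ib}^2\Big]+\tfrac12(u,\mathcal Du)+E^{\rm elas}(\eta)+\tfrac12\sum_{i,l,a,b}B_{lab}\,\eta_l\,u_{ia}u_{ib}. \tag{1}
$$

Here $\eta$ is the homogeneous strain, with cubic elastic constants $B_{11},B_{12},B_{44}$. Local strain is considered at the end. The matrix $\mathcal D$ contains the short-range and Ewald-summed dipolar couplings. Its zone-center value is absorbed in $\kappa$, so it annihilates uniform fields.

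The strain coupling enters through

$$
\lambda_b=\frac{(B_{1xx}+2B_{1yy})^2}{B_{11}+2B_{12}},\qquad
\lambda_t=\frac{(B_{1xx}-B_{1yy})^2}{B_{11}-B_{12}},\qquad
\lambda_s=\frac{B_{4yz}^2}{B_{44}}.
$$

The constants of Ref. [2] have $\lambda_s\ll\lambda_b<\lambda_t$. Relaxing the strain for a uniform mode gives the coefficients of King-Smith and Vanderbilt [12],

$$
\alpha'=\alpha-\frac{\lambda_b+2\lambda_t}{24},\qquad \gamma'=\gamma+\frac{\lambda_t}{4}-\frac{\lambda_s}{2}.
$$

We study the regime

$$
(\kappa,\alpha',\gamma')=\epsilon^4(\kappa_0,\alpha_0,\gamma_0),\qquad \mathcal D=\epsilon^3D,\qquad \lambda_s\le\epsilon^3,
$$

with $\epsilon$ small and $\lambda_b,\lambda_t>0$ fixed. We take $\kappa_0<0$, and stability requires $\alpha_0>0$ and $3\alpha_0+\gamma_0>0$. The matrix $D$ is translation invariant and cubic, and we assume

$$
c_0\sum_{\langle ij\rangle}|\mathbf u_i-\mathbf u_j|^2\le(u,Du)\le C_0\sum_i|\mathbf u_i|^2 \tag{2}
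$$

with $c_0,C_0>0$ independent of $L$. This says that the zone-center mode is the softest. It holds, for example, for the dipolar sum plus a sufficiently strong nearest-neighbor ferroelectric coupling.

The factor $\epsilon^3$ in $\mathcal D$ can be removed by rescaling $\mathbf u$ and the energy. The regime is therefore reached at any fixed $D$ by tuning the three on-site constants, provided $B_{4yz}$ is small. All estimates are locally uniform in $(\kappa_0,\alpha_0,\gamma_0)$, so they cover an open set of these constants.

It is convenient to complete the square in the strain. Let $B$ and $\Lambda$ be the $3\times3$ matrices with diagonal entries $B_{11}$ and $B_{1xx}$, and off-diagonal entries $B_{12}$ and $B_{1yy}$. Define

$$
(\eta_1,\eta_2,\eta_3)=-\tfrac12B^{-1}\Lambda y,\qquad A=\tfrac14\Lambda B^{-1}\Lambda,\qquad \rho_a=u_a^2 .
$$

The eigenvalues of $A$ are $\lambda_b/4$ along $(1,1,1)$ and $\lambda_t/4$ twice. After the Gaussian integration over the shear strains, Eq. (1) becomes exactly

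$$
H=\sum_iW_y(\mathbf u_i)+\frac{\epsilon^3}{2}(u,Du)+\frac{\lambda_s}{2}\sum_{i,\,a<b}\big(u_{ia}u_{ib}-\overline{u_au_b}\big)^2, \tag{3}
$$

where the bar is the lattice average and

$$
W_y=\tfrac12(\rho-y)\cdot A(\rho-y)+\epsilon^4U(\rho),\qquad
U=\kappa_0\sum_a\rho_a+\alpha_0\Big(\sum_a\rho_a\Big)^2+\gamma_0\sum_{a<b}\rho_a\rho_b .
$$

Equation (3) shows the mechanism. A component with $y_a$ of order one sits in a well of width $T^{1/2}$, while one with $y_a\approx0$ explores a width $T^{1/4}$. Each displaced component therefore costs the same entropy, whereas successive components can gain less and less energy.

With $k_B=1$ and $\beta=1/T$, define

$$
\ell=\tfrac14\ln\beta,\qquad t=\frac{T\ell}{\epsilon^4},\qquad \delta=T^{1/2},\qquad J=\beta\epsilon^3,\qquad \mu=J\delta .
$$

We work in a window $K^{-1}\le t\le K$, with $K$ fixed and as large as desired. In this window $t$ increases with $T$. As $\epsilon\to0$,

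$$
\ell\sim\ln(1/\epsilon),\qquad J=\frac{\ell}{t\epsilon}\to\infty,\qquad \mu=\epsilon\,(\ell/t)^{1/2}\to0 .
$$

Constants $c,C>0$ and all $O(\cdot)$ terms are independent of $\epsilon$ and $L$.

For $\gamma_0<0$ the function $U$ is strictly convex. Its minimum $E_n$ over vectors with $n$ nonzero components is attained when each of them equals $\rho_n$:

$$
\rho_n=\frac{|\kappa_0|}{2n\alpha_0+(n-1)\gamma_0},\qquad E_n=\tfrac12n\kappa_0\rho_n,\qquad E_0=0 .
$$

The gains $t_n=E_{n-1}-E_n$ are listed in Table I. They satisfy $t_1>t_2>t_3$ if $\gamma_0>-2\alpha_0$, and the reverse inequalities if $\gamma_0<-2\alpha_0$.

**Table I.** Reduced transition temperatures, and the square of each nonzero component of $\langle\mathbf u\rangle$ in the lower phase, as $\epsilon\to0$.

| Transition | $n$ | $t_n$ | $\rho_n$ |
|---|---|---|---|
| C–T | 1 | $\dfrac{\kappa_0^2}{4\alpha_0}$ | $\dfrac{-\kappa_0}{2\alpha_0}$ |
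| T–O | 2 | $\dfrac{-\gamma_0\kappa_0^2}{4\alpha_0(4\alpha_0+\gamma_0)}$ | $\dfrac{-\kappa_0}{4\alpha_0+\gamma_0}$ |
| O–R | 3 | $\dfrac{-\gamma_0\kappa_0^2}{4(4\alpha_0+\gamma_0)(3\alpha_0+\gamma_0)}$ | $\dfrac{-\kappa_0}{6\alpha_0+2\gamma_0}$ |

To identify the phases, fix a small $\theta>0$ and let $S=\{a:y_a>\theta\}$. Sector $n$ is the set of strains for which $S$ has $n$ elements.

**Theorem 1.** *Let $\epsilon$ be small and $L\ge L_0(\epsilon)$. On cooling through the window, the most probable sector changes as follows:*

- *$0\to1\to2\to3$ at $t=t_n+O(1/\ell)$, if $-2\alpha_0<\gamma_0<0$;*
- *$0\to1$ only, at $t=t_1+O(1/\ell)$, if $\gamma_0\ge0$;*
- *$0\to3$ directly, at $t=|E_3|/3+O(1/\ell)$, if $\gamma_0<-2\alpha_0$.*

*Each change is a first-order transition. It has relative width $O(1/N)$ and latent heat $T[\ell\,\Delta n+O(1)]$ per cell. In the dominant sector, with probability tending to one as $L\to\infty$,*

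$$
y_a=\rho_n+O(\ell^{-1/2})\quad(a\in S),\qquad y_a=O(\delta)\quad(a\notin S). \tag{4}
$$

*Moreover, $\langle|\rho_i-y|^2\rangle=O(T)$, and $\langle|\mathbf u_i-\mathbf u_j|^2\rangle=O(\epsilon)$ for neighboring cells.*

We begin the proof with an upper bound on the partition function $Z(y)$ at fixed $y$. The last two terms of Eq. (3) are nonnegative, so $Z(y)\le z(y)^N$, where

$$
z(y)=\int_{\rho>0}e^{-\beta W_y}\prod_a\rho_a^{-1/2}\,d\rho_a .
$$

Let $y^\pm$ be the positive and negative parts of $y$. For $\rho\ge0$ we have $|\rho-y|^2\ge|\rho-y^+|^2+|y^-|^2$. Since $U$ is quadratic,

$$
\beta\epsilon^4|U(\rho)-U(y^+)|\le C\ell\big[(1+|y^+|)\,|\rho-y^+|+|\rho-y^+|^2\big].
$$

Because $\ell\delta\to0$, this is at most $1+|y^+|^2$ plus an arbitrarily small fraction of $\beta|\rho-y^+|^2$. The three remaining integrals obey

$$
\int_0^\infty e^{-c(\rho-y_a^+)^2/\delta^2}\rho^{-1/2}d\rho\le Ce^{-\ell}(1+y_a^+/\delta)^{-1/2}.
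$$

Hence

$$
-\ln z(y)\ge3\ell+\frac{\ell}{t}U(y^+)+\frac12\sum_a\ln\Big(1+\frac{y_a^+}{\delta}\Big)+c\,\frac{|y^-|^2}{\delta^2}-|y^+|^2-C. \tag{5}
$$

Choose $M$ so large that the right side exceeds $7\ell+|y|^2-C$ whenever $|y^+|>M$. That region will be negligible. On $|y^+|\le M$, let $C_1$ bound $|\partial_aU|/t$, and choose $\theta$ smaller than $1/(4C_1)$ and than every $\rho_n/2$. Then

$$
C_1\ell\,y_a\le\tfrac14\ln(1+y_a/\delta)\qquad\text{for }0\le y_a\le\theta .
$$

Indeed, this holds at both endpoints and the logarithm is concave.

Let $y_S$ denote $y$ with the components outside $S$ set to zero. The last inequality lets us replace $U(y^+)$ by $U(y_S)$ in Eq. (5), at the price of half of each logarithm with $a\notin S$. Each $a\in S$ contributes $\ell+O(1)$. For $\gamma_0<0$, strict convexity of $U$ now gives

$$
-\ln z(y)\ge\Phi_n-C+c\ell\sum_{a\in S}(y_a-\rho_n)^2+\sum_{a\notin S}\Big[\tfrac14\ln\Big(1+\frac{y_a^+}{\delta}\Big)+c\Big(\frac{y_a^-}{\delta}\Big)^2\Big], \tag{6}
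$$

where

$$
\Phi_n=\ell\,(3+n+E_n/t).
$$

For the opposite bound, take $y$ within $\delta$ of the point that has $y_a=\rho_n$ on $S$ and zero elsewhere. Restrict every cell to the box

$$
|u_a-\sqrt{\rho_n}|\le\delta\quad(a\in S),\qquad |u_a|\le\sqrt\delta\quad(a\notin S).
$$

Its volume is $8e^{-(3+n)\ell}$, and in it $\beta W_y\le\ell E_n/t+C$. All cells lie within $O(\sqrt\delta)$ of one uniform configuration. By Eq. (2) and $\lambda_s\le\epsilon^3$, the last two terms of Eq. (3) then add only $O(\mu N)$ to $\beta H$. Thus $Z(y)\ge e^{-N(\Phi_n+C)}$.

Together, the two bounds show that for $L\ge L_0(\epsilon)$

$$
G_n(\beta)\equiv-\frac1N\ln\int_{\text{sector }n}Z(y)\,dy=\Phi_n+O(1). \tag{7}
$$

Strains at which the two sums in Eq. (6) exceed a large constant have exponentially small probability within the sector. This gives Eq. (4). For $\gamma_0\ge0$ the same argument applies to $n=0,1$. Since then $U\ge E_1$ on the positive octant, the other sectors have $G_n\ge G_1+\ell-C$.

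The order of the transitions follows from concavity. The sectors do not depend on temperature, so $G_n$ is concave in $\beta$, and $G_n'$ is the energy per cell in sector $n$. Carrying out the above estimates in a window four times larger, we may use

$$
G_n(2\beta)-G_n(\beta)\le\beta G_n'(\beta)\le2\big[G_n(\beta)-G_n(\beta/2)\big].
$$

By Eq. (7), both outer expressions equal $\beta\epsilon^4E_n+O(1)$. Therefore

$$
G_n-G_{n-1}=\ell\,(1-t_n/t)+O(1),\qquad G_n'-G_{n-1}'=-\epsilon^4\big[t_n+O(1/\ell)\big]. \tag{8}
$$

The difference $G_n-G_{n-1}$ is thus strictly monotonic and vanishes once, at $t=t_n+O(1/\ell)$.

The ratio of the two sector probabilities is $e^{-N(G_n-G_{n-1})}$, which gives the stated width. The free energy per cell is $T[\min_nG_n+O(1/N)]$, and the jump in slope in Eq. (8) is uniform in $L$. Every thermodynamic limit therefore has a kink with the stated latent heat.

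If $t_1>t_2>t_3$, all four sectors dominate in turn. If the order is reversed, $\Phi_n$ is strictly concave in $n$ and only $n=0$ and $n=3$ compete. Their crossing is treated in the same way.

To obtain the last statement of the theorem, let $H'$ be $H$ with the $D$ term and half of the $A$ term removed. Equation (6) also holds for $H'$, so its sector partition function is at most $e^{CN}$ times that of $H$. Jensen's inequality gives $\langle\beta(H-H')\rangle\le CN$. Equation (2) and translation invariance complete the proof. ∎

Next, we turn to the polarization. Theorem 1 gives polar correlations over long but finite distances. It does not exclude domains, or small distortions that lower the symmetry further. Both are excluded by the following result.

**Theorem 2.** *Suppose in addition that $D$ has a fixed finite range, $B_{4yz}=0$, $\lambda_b\le\lambda_t$, and $-2\alpha_0<\gamma_0<0$. For small $\epsilon$, the limiting free energy is analytic throughout the window except at the three transitions. Between them, the Gibbs state converges to an equal mixture of 1, 6, 12, and 8 pure phases, with point groups $m\bar3m$, $4mm$, $mm2$, and $3m$, respectively. In these phases, up to cubic symmetry,*

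$$
\langle\mathbf u_i\rangle=0,\qquad P_1(1,0,0),\qquad P_2(1,1,0),\qquad P_3(1,1,1),
$$

*with $P_n\to\sqrt{\rho_n}$ as $\epsilon\to0$.*

Off-diagonal couplings are allowed, so $D$ may include the dipolar sum cut off at any distance, subject to Eq. (2).

For the proof, fix $S$ and a reference temperature, which defines $\delta,\ell,t,J$. Multiply $\beta$ by a factor $\omega$, and change variables as follows:

$$
\begin{aligned}
a\in S:&\quad y_a=m_a^2, && u_a=m_aw_a, && \xi_a=(w_a^2-1)/\delta, && \zeta_a=m_a^2\xi_a,\\
a\notin S:&\quad y_a=\delta x_a, && u_a=\sqrt\delta\,w_a, && \xi_a=w_a^2, && \zeta_a=\xi_a-x_a .
\end{aligned}
$$

By Eq. (4), we may confine $(m,x)$ to a fixed compact set with $m_a>0$. Keeping $w$ real, we let $(\omega,m,x)$ vary in a small complex neighborhood, independent of $\epsilon$, of any such real point with $\omega=1$. The single-cell exponent is

$$
\tfrac12\,\omega\,\zeta\cdot A\zeta+\omega(\ell/t)U(y_S)+O\big(\ell\delta(1+|\xi|^2)\big),
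$$

and the real part of its first term is at least $c|\xi|^2-C$.

Let $z_+$ be the single-cell integral with the signs of $w_a$, $a\in S$, held fixed. Dominated convergence gives, uniformly,

$$
z_+=e^{-(3+n)\ell-\omega(\ell/t)U(y_S)}\prod_{a\in S}\frac{m_a}{2}\,\Big[\int e^{-\omega\zeta\cdot A\zeta/2}\prod_{a\in S}d\xi_a\prod_{a\notin S}dw_a+o(1)\Big]. \tag{9}
$$

The bracket is bounded away from zero if the neighborhood is small. The integral of $e^{|\xi|}$ against the modulus of the normalized single-cell weight is then bounded.

We now include $D$. Write $\mathbf u_i=\mathbf s_i+\mathbf r_i$, where $s_{ia}=m_a\,\mathrm{sgn}\,w_{ia}$ for $a\in S$ and $s_{ia}=0$ otherwise. Since $(|w|-1)^2\le|w^2-1|$, we have $|\mathbf r_i|^2\le C\delta|\xi_i|$.

Let $Q_i$ be the cube centered on $i$ whose half-width is the range of $D$. Call $i$ irregular if the signs are not constant on $Q_i$. At every other site $(Ds)_i=0$, so the intersite Boltzmann factor is

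$$
\prod_{i\ \rm irregular}e^{-\omega J(\mathbf s_i/2+\mathbf r_i)\cdot(Ds)_i}\ \prod_i(1+\varphi_i),\qquad \varphi_i=e^{-\omega J\,\mathbf r_i\cdot(Dr)_i/2}-1 .
$$

Expand the second product. In each term, form the union of the cubes $Q_i$ over the irregular sites and the sites whose $\varphi_i$ is selected. A contour $\Gamma$ is a connected component of this union, together with the signs on it. All components of diameter at least $L/2$ are counted as one contour.

Off the contours the signs are locally constant, and each cell integrates to $z_+$. Hence $Z(y)/z_+^N$ is a sum over matching contours with factorized weights. The labels are the $2^n$ constant sign patterns.

Three estimates control the weights.

(a) The sum of $\mathbf s_i\cdot(Ds)_i$ over $\Gamma$ equals $(s',Ds')$, where $s'$ has the domain walls of $\Gamma$ and no others. One obtains $s'$ by filling the complement of a small contour with its boundary signs or, for the large contour, by erasing the small ones. For real $m$, Eq. (2) bounds this energy below by a constant times the number of irregular sites. The complex shifts of $m$ and $\omega$ change it by only a small fraction of that bound.

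(b) At an irregular site,

$$
|\omega J\,\mathbf r_i\cdot(Ds)_i|\le CJ(\delta|\xi_i|)^{1/2}\le\tfrac12|\xi_i|+CJ\mu .
$$

(c) Since $e^{ab}-1\le ae^b$ for $0\le a\le1$ and $b\ge0$,

$$
|\varphi_i|\le\sqrt\mu\,\exp\Big(C\sqrt\mu\sum_{j\in Q_i}|\xi_j|\Big).
$$

For small $\epsilon$, the $\xi$-dependent factors in (b) and (c) total at most $e^{|\xi_j|}$ per site. Each irregular site thus supplies a factor $e^{-cJ}$, and each selected site a factor $\sqrt\mu$. The integrations and the choices of signs and selected sites cost at most $C^{|\Gamma|}$. A fixed fraction of the sites of $\Gamma$ are irregular or selected, so its weight is bounded by $e^{-\tau|\Gamma|}$, with $\tau\to\infty$ as $\epsilon\to0$.

We use the following standard consequence of Pirogov–Sinai theory with complex weights [13–15]. Consider a translation-invariant contour model with finitely many labels, unit weight off the contours, and contour weights bounded by $e^{-\tau|\Gamma|}$. Suppose that $\tau$ is large and that lattice symmetries of the weights relate all the labels. Then:

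- All labels are stable, and the periodic partition function is the number of labels times $e^{Nf}[1+O(e^{-cL})]$.
- The cluster sum $f$ is analytic wherever the weights are, and $|f|\le e^{-c\tau}$.
- Local expectations converge, uniformly in the parameters, to the equal mixture of translation-invariant, exponentially clustering states. There is one for each label, and the symmetries permute them.

Stability here follows by induction on the interior volume. Once smaller contours are stable, the logarithm of an interior partition function is a volume term plus a small boundary term, and symmetry makes the volume term independent of the label.

In our case the symmetries are the mirrors that reverse a lattice axis together with the corresponding component of $\mathbf u$. They preserve $H$ for every real or complex $y$. Insertions of powers of $\mathbf u_i$ are absorbed into contours using the exponential moment noted above.

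At $\omega=1$, the limit of $-N^{-1}\ln Z(y)$ is therefore

$$
G(y)=(3+n)\ell+\frac\ell tU(y_S)+\frac12\sum_{a\in S}\ln(4y_a)-\ln I(x)+o(1), \tag{10}
$$

$$
I(x)=\int e^{-\zeta\cdot A\zeta/2}\prod_{a\in S}d\zeta_a\prod_{a\notin S}dw_a .
$$

The error is analytic in a fixed complex neighborhood, so its first and second derivatives are also $o(1)$.

It remains to show that the minimum of $G$ is symmetric. For $x$ there is no small parameter to help. Let $\nu=3-n\ge1$. Because $\lambda_b\le\lambda_t$, we have $(A^{-1})_{ab}=p\,\delta_{ab}+q$ with $p>0$ and $q\ge0$. The Gaussian weight is thus that of independent variables of variance $p$, shifted by a common Gaussian $g$ of variance $q$. Up to a constant factor,

$$
I(x)=\Big\langle\prod_{a\notin S}F(x_a+g)\Big\rangle_g,\qquad F(x)=\int_0^\infty\rho^{-1/2}e^{-(\rho-x)^2/2p}\,d\rho .
$$

Hölder's inequality gives

$$
I(x)\le\prod_{a\notin S}h(x_a)^{1/\nu},\qquad h(x)=\big\langle F(x+g)^\nu\big\rangle_g, \tag{11}
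$$

with equality when the $x_a$ coincide.

Integration by parts gives $pF''+xF'+F/2=0$, so $F''<0$ at every stationary point. As $F$ vanishes at $\pm\infty$, it has exactly one stationary point $x_0$, a nondegenerate maximum. For $q=0$ the same is then true of $h$. For $q>0$, $h'(x)$ is a positive function times

$$
\int(F^\nu)'(s)\,e^{-s^2/2q}\,e^{x(s-x_0)/q}\,ds .
$$

This integral has a strictly negative $x$ derivative, because $(s-x_0)(F^\nu)'(s)<0$ for $s\ne x_0$. Since $h$ also vanishes at $\pm\infty$, it has a unique, nondegenerate maximum $x_*$. By Eq. (11), $I$ has a unique, nondegenerate global maximum at $(x_*,\dots,x_*)$. We take the compact range of $x$ large enough to contain this point in its interior.

By Eq. (10), every minimizer of $G$ approaches $y_a=\rho_n$, $x_a=x_*$ as $\epsilon\to0$. Near that point the Hessian is positive definite, so the minimizer is unique for given $S$. It is therefore invariant under permutations within $S$ and within its complement, and it is analytic in $\beta$ by the implicit function theorem. The strain concentrates there as $L\to\infty$. Each $G_n$ thus has an analytic limit, and by Eq. (8) the only singularities of the free energy are the three crossings.

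The pure phase with all signs positive is invariant under these permutations and under the mirrors with $a\notin S$. Its polarization components consequently vanish outside $S$ and are equal within $S$. The contour bound gives their value as $m_a+o(1)$. Counting the choices of $S$ and of signs gives $\binom3n2^n$ phases, which proves Theorem 2. ∎

The same construction addresses the question of order-disorder versus displacive character. Stationarity of $I$ gives $x_*=\langle w_a^2\rangle>0$. In the cubic phase, the distribution of $\mathbf w=\mathbf u/T^{1/4}$ converges to a density proportional to $e^{-\zeta\cdot A\zeta/2}$, with $\zeta_a=w_a^2-x_*$.

This density has eight maxima along $\langle111\rangle$, although the Hamiltonian postulates no off-center sites. The barrier through the origin is $\tfrac38\lambda_bx_*^2\,T$, a fixed multiple of $T$ however small $\epsilon$ is. The strain adjusts itself so that the wells neither disappear nor become deep. This offers an explanation of the weakly double-peaked distribution seen by ZVR. The unpolarized components of the T and O phases behave in the same way.

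We can also separate the roles of the two kinds of strain. First, under the assumptions of Theorem 2, freeze the homogeneous strain at $y=y_0(1,1,1)$ with any fixed $y_0>0$. The contour expansion applies directly with $n=3$. The crystal is then rhombohedral, with an analytic free energy, throughout the window. All three transitions are thus due to strain relaxation.

Second, restore the local strain, with $B_{4yz}=0$ and any $D$ obeying Eq. (2). Let the diagonal local strains $e_i$ be finite differences of the acoustic displacements $v$. Assume that the finite-range elastic energy is positive definite at every $\mathbf k\ne0$ and has the form

$$
E_I(v)=\tfrac12\sum_ie_i\cdot Be_i+E_r(v).
$$

Here $E_r\ge0$ contains the shear energy, and we assume $\det E_r(\mathbf k)\not\equiv0$. In Eq. (3), $y$ is replaced by $y_i=y-2\Lambda^{-1}Be_i$, and $E_r$ is added. We normalize the partition function by $\int e^{-\beta E_I}dv$.

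The coupling is linear in $v$, so by Jensen's inequality local strain can only increase the partition function. Conversely, the single-cell bounds give $z(y_i)\le e^{-\Phi+C-|y_i|^2}$, with $\Phi=\min_n\Phi_n$ taken over the competing sectors. The remaining Gaussian integral is a product over $\mathbf k\ne0$ of determinant ratios. The term $\sum_i|y_i-y|^2$ keeps these ratios bounded at fixed $\beta$, so the Riemann sums of their logarithms converge. The resulting contribution per cell to $\ln Z$ is at most

$$
\frac12\int\frac{d^3k}{(2\pi)^3}\,\ln\frac{\det E_I(\mathbf k)}{\det E_r(\mathbf k)} .
$$

This is a finite constant, since the logarithm of a nonzero trigonometric polynomial is integrable.

The free energy per cell is therefore still $T[\Phi+O(1)]$. Concavity now shows that the energy per cell is $\epsilon^4E_n+O(T/d)$ at a distance $d$ in $t$ from the transitions. The energy steps survive at the same temperatures to leading order, which accounts for the insensitivity to local strain reported by ZVR. We do not prove that the steps remain strictly discontinuous in this case.

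The results have clear limits. For the ZVR parameters, the zero-temperature coefficients quoted in Ref. [4] give $\gamma'/\alpha'\approx-0.7$, well inside the predicted interval. However, $\alpha'/\alpha$ is about one half, so BaTiO₃ itself is not in the asymptotic regime. Table I would give $T_{\rm T\text{–}O}/T_{\rm C\text{–}T}\approx0.2$, against the measured $0.69$, and the measured entropy jumps are much smaller than $\ell$. We therefore claim no improved numerical transition temperatures. Extending Theorem 2 to the untruncated dipolar sum, to shear coupling, and to local strain is left for future work.

In conclusion, the C–T–O–R sequence and the first-order character of its three transitions are rigorous properties of the quartic effective Hamiltonian on an open set of on-site parameters. In that regime, each polarized component costs the same entropy, and the ratio $\gamma'/\alpha'$ decides whether the crystal polarizes one component, all three at once, or all three in succession.

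---

[1] W. Zhong, D. Vanderbilt, and K. M. Rabe, Phys. Rev. Lett. **73**, 1861 (1994).

[2] W. Zhong, D. Vanderbilt, and K. M. Rabe, Phys. Rev. B **52**, 6301 (1995).

[3] A. F. Devonshire, Philos. Mag. **40**, 1040 (1949).

[4] J. Íñiguez, S. Ivantchev, J. M. Perez-Mato, and A. García, Phys. Rev. B **63**, 144103 (2001).

[5] T. Nishimatsu, M. Iwamoto, Y. Kawazoe, and U. V. Waghmare, Phys. Rev. B **82**, 134106 (2010).

[6] L. Gigli *et al.*, npj Comput. Mater. **8**, 209 (2022).

[7] M. A. Fadla, M. Arredondo, D. M. Wilkins, and G. A. Tribello, arXiv:2612.21778.

[8] R. Comès, M. Lambert, and A. Guinier, Solid State Commun. **6**, 715 (1968); A. S. Chaves *et al.*, Phys. Rev. B **13**, 207 (1976).

[9] M. Ivliev and K. Andryushin, J. Adv. Dielectr. **15**, 2450019 (2025).

[10] A. I. Larkin and S. A. Pikin, Sov. Phys. JETP **29**, 891 (1969).

[11] R. L. Dobrushin and S. B. Shlosman, Selecta Math. Sov. **1**, 317 (1981); R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

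[12] R. D. King-Smith and D. Vanderbilt, Phys. Rev. B **49**, 5828 (1994).

[13] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[14] C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).

[15] C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990). The device of absorbing small perturbations into contours is also used by C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).
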